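\documentclass[11pt]{amsart}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\trop}{\mathrm{trop}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\sE}{\mathsf E}
\newcommand{\sR}{\mathsf R}
\newcommand{\sV}{\mathsf V}
\newcommand{\sW}{\mathsf W}
\newcommand{\sY}{\mathsf Y}
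\newcommand{\sZ}{\mathsf Z}

\begin{document}

\title{Nielsen realization in cluster algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13F60, 57S17, 53D17}

\begin{abstract}
We consider the action of the cluster modular group of an arbitrary skew-symmetrizable cluster algebra on the positive real parts $\cA$ and $\cX$ of its cluster varieties. For every finite subgroup $G$, we prove that (i) $G$ has a fixed point in $\cA$ and in $\cX$; (ii) both actions are smoothly conjugate to linear actions, by a Poisson diffeomorphism in the case of $\cX$; and (iii) the actions on the tropical compactifications are topologically conjugate to orthogonal actions on closed balls.

Statement (i) solves the Nielsen realization problem for all cluster modular groups. It was known under an additional hypothesis, by work of Ishibashi that follows Kerckhoff's minimization argument. Our proof minimizes nothing. We build a $G$-invariant Liouville vector field, and the positivity of $F$-polynomials forces this field to have exactly one zero.
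\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
A cluster algebra, in the sense of Fomin and Zelevinsky \cite{FZ1}, comes with many coordinate systems, which are related by subtraction-free birational maps called {\em mutations}. Following Fock and Goncharov \cite{FG09}, one can evaluate these coordinates on the positive reals. This gives two manifolds $\cA$ and $\cX$, each diffeomorphic to a Euclidean space. Evaluating them on the max-plus semifield gives two piecewise linear spaces $\cA^\trop$ and $\cX^\trop$, whose spheres of rays compactify $\cA$ and $\cX$ \cite{FG16}. The sequences of mutations and relabelings that restore the initial matrix form the {\em cluster modular group} $\Gamma$, which acts on all these spaces.

For a marked surface, $\cA$ and $\cX$ are versions of Teichm\"uller space, the tropical spaces consist of measured laminations, and $\Gamma$ is essentially the mapping class group. One would like to know which theorems of Teichm\"uller theory are really theorems about mutations. We treat the following one.

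\subsubsection*{The Nielsen realization problem}
Nielsen asked whether every finite subgroup of a mapping class group fixes a point of Teichm\"uller space. Kerckhoff \cite{Ker} proved that it does. He showed that the total length of an invariant filling family of curves is proper and is convex along earthquake paths, and deduced that it has a unique minimum. Wolpert \cite{Wol} gave another proof by convexity.

The {\em Nielsen realization problem for cluster modular groups} asks whether every finite subgroup of $\Gamma$ fixes a point of $\cA$ and of $\cX$. Topology alone does not answer this, even for cyclic groups, since there are periodic maps of Euclidean spaces without fixed points \cite{Kis}. Nor can one look for a fixed seed, as the rotation of the pentagon in type $A_2$ shows.

\subsubsection*{Ishibashi's fixed point theorem}
Fixed points of elements of $\Gamma$ were studied by Ishibashi \cite{Ish19} in his analogue of the Nielsen--Thurston classification. Recently he \cite{Ish26} carried Kerckhoff's argument over to cluster manifolds, using the convexity of the logarithms of cluster variables. He obtained a fixed point for every finite subgroup under a hypothesis which provides a proper function to minimize. The hypothesis holds, for example, when there is a cluster Donaldson--Thomas transformation.

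In general, cluster variables do not provide such a function. If they all have positive degree for some grading, as for the Markov quiver, then rescaling decreases all of them at once. For a surface one can turn to lengths of closed curves, but for a general exchange matrix no substitute is known.

\subsubsection*{Tropical invariant and $F$-invariant}
Cao \cite{Cao} observed that a compatible Poisson structure $\Lambda$ turns the $g$-vectors of a cluster monomial $u'$ into a single tropical point, with coordinates $\Lambda_t{\bf g}_{u'}^t$ in the seed $t$. The value of another cluster monomial $u$ at this point is his {\em tropical invariant} $\langle u,u'\rangle_\trop$, and it can be computed in any seed. After symmetrization $\Lambda$ drops out, and one is left with the {\em $F$-invariant}
\[
(u\mid\mid u')_F=F_u^t[S{\bf g}^t_{u'}]+F_{u'}^t[S{\bf g}^t_u].
\]
Here $S$ is a skew-symmetrizer, only the unfrozen parts of the $g$-vectors are used, and $F[-]$ is the support function of the Newton polytope of $F$. One ingredient of our proof is an analogue of this tropical point before tropicalization.

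\subsection{Results (I): Fixed points}
Our first result holds for all skew-symmetrizable exchange matrices, with arbitrary frozen variables.

\begin{theorem}[Theorems \ref{thm:fixed} and \ref{thm:A}]\label{intro:fixed}
Every finite subgroup of a cluster modular group has a fixed point in $\cX$ and a fixed point in $\cA$.
\end{theorem}

Let us describe the proof. Identify $\cX$ with $\RR^n$ by the logarithms of the initial $y$-variables, and put $\Omega=SB$, where $B$ is the initial exchange matrix. The real counterpart of Cao's tropical point is a vector field on $\cX$. For a cluster variable $x$ it is
\[
\sE_x(z)=S{\bf g}_x+\Omega\,\nabla\log F_x(e^{z}).
\]
It is defined independently of the initial seed and, like the $F$-invariant, it does not involve $\Lambda$. Since $F_x$ has nonnegative coefficients, $\sE_x$ is a constant field plus the Hamiltonian field of a convex function.

Every seed also has a radial vector field. The radial fields of adjacent seeds differ by a combination of the fields $\sE_x$ with rapidly decaying coefficients. This allows us to average over a finite group $G$ without losing convexity. We obtain a $G$-invariant field
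\[
\sV(z)=z+v+\Omega\,\nabla\psi(z),\qquad \psi\text{ convex},\quad\nabla\psi\text{ bounded}.
\]
It has a zero by Brouwer's theorem. The zero is unique because $\psi$ is convex and $\Omega$ is skew-symmetric, so it is fixed by $G$. Notice that $\psi$ need not be invariant or bounded below.

\subsection{Results (II): Linearization}
The flow of $\sV$ gives much more than a fixed point. We call two maps between vector spaces {\em close} if their difference is bounded.

\begin{theorem}[Theorems \ref{thm:X} and \ref{thm:A}]\label{intro:linear}
Let $G\subseteq\Gamma$ be finite, and let $\cZ$ be $\cX$ or $\cA$. Then there are a real representation $T$ of $G$ and $G$-equivariant maps
\[
\Psi\colon T\to\cZ,\qquad \Psi^\trop\colon T\to\cZ^\trop
\]
with the following properties.
\begin{itemize}
\item[(i)] $\Psi$ is a diffeomorphism. For $\cZ=\cX$, it carries a constant Poisson structure on $T$ to the cluster Poisson structure.
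\item[(ii)] $\Psi^\trop$ is a positively homogeneous homeomorphism.
\item[(iii)] $\Psi$ and $\Psi^\trop$ are close in the coordinates of any seed.
\end{itemize}
\end{theorem}

\begin{corollary}[Corollary \ref{cor:ball}]
The action of $G$ on the tropical compactification of $\cZ$ is conjugate to an orthogonal action on a closed ball. The fixed locus $\cZ^G$ is diffeomorphic to $\RR^d$, where $d$ is the dimension of the tropical fixed locus. In particular, the fixed point is unique if and only if $G$ fixes no nonzero integral tropical point.
\end{corollary}

These statements go beyond the existence of a fixed point, and so they add to \cite{Ish26} even where its hypothesis holds. We also obtain positive constant solutions of periodic $Y$-systems (Corollary \ref{cor:Y}), and fixed points for finite groups containing automorphisms that reverse the quiver (Corollary \ref{cor:aut}).

Some of the tools have been used elsewhere. The flows of the fields $\sE_x$ are the cluster earthquakes of Asaka, Ishibashi and Kano \cite{AIK}. The comparison of radial fields in Lemma \ref{lem:radial} is a form of the fact that mutations are generated by the dilogarithm \cite{FG09}. Linearization by a vector field whose derivative at its zero is the identity goes back to Sternberg \cite{Ste}, and is applied to Poisson structures in \cite{BLM}. Contracting flows were used to recognize totally nonnegative spaces as balls in \cite{GKL}.

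\subsection{Conclusion and future work}
A finite subgroup of $\Gamma$ need not preserve any cluster chart, but it always acts linearly in some global chart of $\cX$ with constant Poisson brackets. Two questions remain open. We do not know whether $\Psi^\trop$ can be taken piecewise linear. For groups that reverse the quiver, we obtain a fixed point but not a linearization.

\subsection{Organization}
Section \ref{sec:prelim} fixes notation and states the results on cluster algebras that we use. In Section \ref{sec:fields} we construct the vector fields. Section \ref{sec:fixed} proves the existence of a fixed point in $\cX$. In Section \ref{sec:linear} we linearize the actions on $\cX$ and on $\cA$, and Section \ref{sec:app} contains the corollaries.

\section{Preliminaries on cluster manifolds}\label{sec:prelim}

We fix integers $m\ge n\ge1$ and write $[1,n]=\{1,\dots,n\}$. For $r\in\RR$ we put
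\[
[r]_+=\max\{r,0\},\qquad \ell(r)=\log(1+e^r).
\]
A map $f$ between vector spaces is {\em homogeneous} if $f(\lambda z)=\lambda f(z)$ for all $\lambda\ge0$.

\subsection{Matrix patterns}
Let $\TT_n$ be the $n$-regular tree, with the edges at each vertex labeled by $[1,n]$, and with a root $t_0$. We fix an $m\times n$ integer matrix $\widetilde B_{t_0}$ whose top $n\times n$ block is skew-symmetrizable. It determines matrices $\widetilde B_t=(b_{ij;t})$, $t\in\TT_n$, by the following rule for an edge labeled $k$ between $t$ and $t'$:
\[
b_{ij;t'}=\begin{cases}-b_{ij;t},&k\in\{i,j\},\\
b_{ij;t}+[b_{ik;t}]_+[b_{kj;t}]_+-[-b_{ik;t}]_+[-b_{kj;t}]_+,&\text{otherwise}.\end{cases}
\]
Let $B_t$ be the top block of $\widetilde B_t$. The matrices $B_t$ have the same connected components and the same skew-symmetrizers. We let $S=\operatorname{diag}(s_1,\dots,s_n)$ be the unique skew-symmetrizer whose entries are positive integers with greatest common divisor $1$ on each component. Thus
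\[
\Omega_t\coloneqq SB_t=-B_t^TS
\]
is skew-symmetric. We write $\Omega=\Omega_{t_0}$.

\subsection{Positive spaces and tropical spaces}
The manifold $\cX$ has a global chart $\eta_t\colon\cX\to\RR^n$ for each $t\in\TT_n$, and the manifold $\cA$ has a global chart $\xi_t\colon\cA\to\RR^m$. Along an edge labeled $k$, the transition maps are
\begin{align}
\eta_{k;t'}&=-\eta_{k;t},\qquad
\eta_{i;t'}=\eta_{i;t}+[b_{ki;t}]_+\eta_{k;t}-b_{ki;t}\,\ell(\eta_{k;t})\quad(i\ne k),\label{eqn:X}\\
\xi_{k;t'}&=-\xi_{k;t}+\sum_{j=1}^m[-b_{jk;t}]_+\xi_{j;t}+\ell\Big(\sum_{j=1}^m b_{jk;t}\xi_{j;t}\Big),\qquad \xi_{i;t'}=\xi_{i;t}\quad(i\ne k).\label{eqn:A}
\end{align}
These are the usual mutation rules for $y_{i;t}=e^{\eta_{i;t}}$ and $x_{i;t}=e^{\xi_{i;t}}$. The spaces $\cX^\trop$ and $\cA^\trop$ are defined by the same formulas with $\ell$ replaced by $[-]_+$. The formula $\eta_t=\widetilde B_t^T\xi_t$ defines a map $p\colon\cA\to\cX$ which does not depend on $t$ \cite[Proposition 3.9]{FZ4}, and likewise a map $p\colon\cA^\trop\to\cX^\trop$.

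\begin{lemma}\label{lem:close}
The following statements hold.
\begin{itemize}
\item[(i)] The transition map between any two charts of $\cX$ or $\cA$ is Lipschitz. It is close to its tropical counterpart, which is a homogeneous Lipschitz homeomorphism.
\item[(ii)] If a homeomorphism $f$ of $\RR^N$ is close to a homogeneous homeomorphism $f_0$, then $f$ extends to a homeomorphism of the radial compactification of $\RR^N$, acting on the sphere of rays by $f_0$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The functions $\ell$ and $[-]_+$ are Lipschitz and close. This proves the claim for one edge, and the claim is stable under composition.

(ii) If $|z_j|\to\infty$ and $z_j/|z_j|\to a$, then $f(z_j)/|z_j|\to f_0(a)\ne0$. So the extension is a continuous bijection of a compact Hausdorff space.
\end{proof}

For $\cZ=\cX$ or $\cA$, the radial compactification of $\cZ$ in a chart is therefore independent of the chart. It is the {\em tropical compactification} $\overline{\cZ}$ of \cite{FG16}. Its boundary is the sphere of rays in $\cZ^\trop$.

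\subsection{$F$-polynomials and the Poisson structure}
We use two known theorems. The first collects the separation formulas \cite[Corollary 6.3, Proposition 3.13, (6.14)]{FZ4} and the positivity theorem of \cite{GHKK}.

\begin{theorem}[\cite{FZ4,GHKK}]\label{thm:sep}
Let $t,w\in\TT_n$. For $j\in[1,n]$ there are vectors ${\bf g}_{j;w}^t,{\bf c}_{j;w}^t\in\ZZ^n$ and a polynomial $F_{j;w}^t\in\ZZ_{\ge0}[y_1,\dots,y_n]$ with constant term $1$, all independent of the frozen rows, with the following properties. Put $f_{j;w}^t(z)=\log F_{j;w}^t(e^{z_1},\dots,e^{z_n})$.
\begin{itemize}
\item[(i)] On $\cA$, the function $\xi_{j;w}$ is the sum of ${\bf g}_{j;w}^t\cdot(\xi_{1;t},\dots,\xi_{n;t})$, of $f_{j;w}^t(\widetilde B_t^T\xi_t)$, and of a linear function of $\xi_{n+1;t},\dots,\xi_{m;t}$.
\item[(ii)] On $\cX$, we have $\eta_{k;w}={\bf c}_{k;w}^t\cdot\eta_t+\sum_{j=1}^nb_{jk;w}\,f_{j;w}^t(\eta_t)$.
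\item[(iii)] $\sum_{j=1}^nb_{jk;w}\,{\bf g}_{j;w}^t=B_t{\bf c}_{k;w}^t$.
\end{itemize}
\end{theorem}

Let $\cA^{\rm pr}$ be the space $\cA$ built from $\widetilde B^{\rm pr}_{t_0}=\left[\begin{smallmatrix}B_{t_0}\\ I_n\end{smallmatrix}\right]$. The map $p\colon\cA^{\rm pr}\to\cX$ is a surjective submersion. The matrix $\Lambda_{t_0}=\left[\begin{smallmatrix}0&-S\\ S&-SB_{t_0}\end{smallmatrix}\right]$ forms a compatible pair with $\widetilde B^{\rm pr}_{t_0}$.

\begin{theorem}[\cite{GSV,BZ}]\label{thm:poisson}
There is a Poisson bracket on $\cA^{\rm pr}$ whose matrix $\Lambda_t=(\{\xi_{i;t},\xi_{j;t}\})$ is constant in every chart and satisfies $(\widetilde B^{\rm pr}_t)^T\Lambda_t=(S\mid{\bf 0})$.
\end{theorem}

It follows that $\{\eta_{i;t},\eta_{j;t}\}=s_ib_{ij;t}$. So $\cX$ carries a Poisson structure whose matrix in the chart $t$ is $\Omega_t$. In this chart, the Hamiltonian field of a function $f$ is $\Omega_t\nabla f$.

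\subsection{The cluster modular group}
A {\em mutation loop} is a pair $(t,\sigma)$, where $t\in\TT_n$ and $\sigma$ is a permutation of $[1,m]$ preserving $[1,n]$, such that $b_{\sigma(i)\sigma(j);t}=b_{ij;t_0}$ for all $i,j$. It defines a transformation $\gamma$ of each of the four spaces by
\[
\eta_{\sigma(i);t}\circ\gamma=\eta_{i;t_0},\qquad \xi_{\sigma(i);t}\circ\gamma=\xi_{i;t_0}.
\]
Let $w\mapsto\gamma w$ be the automorphism of $\TT_n$ which sends $t_0$ to $t$ and changes the edge labels by $\sigma$. Mutation commutes with relabeling, so for all $w$ we have
\begin{equation}\label{eqn:natural}
b_{\sigma(i)\sigma(j);\gamma w}=b_{ij;w},\qquad \eta_{\sigma(i);\gamma w}\circ\gamma=\eta_{i;w},\qquad \xi_{\sigma(i);\gamma w}\circ\gamma=\xi_{i;w}.
\end{equation}

\begin{definition}[Cluster modular group, \cite{FG09}]
The {\em cluster modular group} $\Gamma$ is the group of transformations of the pair $(\cA,\cX)$ defined by mutation loops.
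\end{definition}

By Lemma \ref{lem:close}, the tropical transformation is the unique homogeneous map close to the real one. Hence $\Gamma$ also acts on $\cA^\trop$ and $\cX^\trop$, and on $\overline\cA$ and $\overline\cX$. The maps $p$ are equivariant. The uniqueness of $S$ gives $s_{\sigma(i)}=s_i$, so $\Gamma$ preserves the Poisson structure of $\cX$.

\section{Earthquake fields, admissible fields and radial fields}\label{sec:fields}

Unless another chart is named, we identify $\cX$ and $\cX^\trop$ with $\RR^n$ by $z=\eta_{t_0}$, and we regard vector fields as maps $\RR^n\to\RR^n$. We write $\partial_{i;w}$ for the coordinate field $\partial/\partial\eta_{i;w}$ of the chart $w$.

\subsection{Earthquake fields}
\begin{definition}[Earthquake field]
For $j\in[1,n]$ and $w\in\TT_n$, the {\em earthquake field} of the cluster variable $x_{j;w}$ is the vector field $\sE_{j;w}=s_j\partial_{j;w}$ on $\cX$.
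\end{definition}

The next result is the real form of Cao's computation of the tropical invariant in an arbitrary seed \cite[Section 4]{Cao}.

\begin{proposition}\label{pro:quake}
In the chart of any vertex $t$, we have
\[
\sE_{j;w}=S{\bf g}_{j;w}^t+\Omega_t\nabla f_{j;w}^t .
\]
\end{proposition}
\begin{proof}
We work on $\cA^{\rm pr}$. By Theorem \ref{thm:poisson}, for every vertex $t$, every $i\in[1,n]$ and every smooth function $\varphi$, we have
\begin{equation}\label{eqn:bracket}
\{\eta_{i;t},\varphi\}=s_i\,\frac{\partial\varphi}{\partial\xi_{i;t}}.
\end{equation}
Take $\varphi=\xi_{j;w}$. For $t=w$, equation \eqref{eqn:bracket} says that the vector field $\{-,\xi_{j;w}\}$ projects under $p$ to $\sE_{j;w}$. For general $t$, equation \eqref{eqn:bracket} and Theorem \ref{thm:sep} (i) show that the $i$th component of this projection is the $i$th component of $S({\bf g}_{j;w}^t+B_t\nabla f_{j;w}^t)$.
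\end{proof}

\begin{remark}
Let $x=x_{j;w}$ and let $u$ be a cluster monomial. In the chart $w$ of $\cA^{\rm pr}$, the flow of $\{-,\log x\}$ is translation by $\Lambda_w{\bf e}_j$, which is the tropical point that Cao attaches to $x$. Along this flow $\log u$ is convex. Its slope increases from $-\langle x,u\rangle_\trop$ at $-\infty$ to $\langle u,x\rangle_\trop$ at $+\infty$. So the $F$-invariant $(x\mid\mid u)_F$ is the total change of slope, and it plays the role that the intersection number has in Kerckhoff's convexity theorem.
\end{remark}

\begin{example}\label{ex:A2}
Take $m=n=2$ and $B_{t_0}=\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$, and let $w$ be joined to $t_0$ by the edge $1$. The variable $x_{1;w}$ has $g$-vector $(-1,1)^T$ and $F$-polynomial $1+y_1$. Proposition \ref{pro:quake} gives $\sE_{1;w}(z)=(-1,\,1-\ell'(z_1))^T$. This agrees with differentiating $z_1=-\eta_{1;w}$ and $z_2=\eta_{2;w}-z_1+\ell(z_1)$.
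\end{example}

\subsection{Admissible fields}
\begin{definition}[Admissible function and admissible field]\label{def:adm}
A smooth function $\psi\colon\RR^n\to\RR$ is {\em admissible} if
\begin{itemize}
\item[(a1)] $\psi$ is convex and $\nabla\psi$ is bounded;
\item[(a2)] for every $a\in\RR^n$, the maps $r\mapsto\nabla\psi(\lambda a+r)$ converge in $C^1$ on compact sets as $\lambda\to+\infty$.
\end{itemize}
A vector field on $\cX$ is {\em admissible} if it equals $v+\Omega\nabla\psi$ for some $v\in\RR^n$ and some admissible $\psi$. We call $\psi$ a {\em potential} of the field.
\end{definition}

Nonnegative linear combinations of admissible fields are admissible. Condition (a2) will be needed only for the statements about tropical spaces.

\begin{lemma}\label{lem:logF}
Let $F=\sum c_{\bf v}{\bf y}^{\bf v}$ be a nonzero polynomial with nonnegative coefficients, and put $f(z)=\log F(e^z)$. Then $f$ is convex and $\nabla f$ is bounded. For $a\in\RR^n$, put $F[a]=\max\{{\bf v}\cdot a\mid c_{\bf v}\ne0\}$. Then the functions $r\mapsto f(\lambda a+r)-\lambda F[a]$ converge in $C^2$ on compact sets as $\lambda\to+\infty$.
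\end{lemma}
\begin{proof}
The gradient and the Hessian of $f$ at $z$ are the mean and the covariance of ${\bf v}$ for the probability weights $c_{\bf v}e^{{\bf v}\cdot z}/F(e^z)$. This gives the first claim. For the second, we have
\[
f(\lambda a+r)-\lambda F[a]=\log\sum_{\bf v}c_{\bf v}\,e^{\lambda({\bf v}\cdot a-F[a])}e^{{\bf v}\cdot r}.
\]
Each factor $e^{\lambda({\bf v}\cdot a-F[a])}$ with $c_{\bf v}\neq0$ equals $1$ or tends to $0$, and at least one equals $1$.
\end{proof}

For $w\in\TT_n$ and $k\in[1,n]$, define
\begin{equation}\label{eqn:Zpm}
\sZ^\pm_{k;w}\coloneqq\sum_{j=1}^n[\mp b_{kj;w}]_+\,\partial_{j;w}=\frac1{s_k}\sum_{j=1}^n[\pm b_{jk;w}]_+\,\sE_{j;w}.
\end{equation}
Up to the factor $1/s_k$, these are the earthquake fields of the two monomials in the exchange relation of $x_{k;w}$. We may interpolate between them in any monotone way.

\begin{proposition}\label{pro:interp}
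Let $\alpha\colon\RR\to[0,1]$ be smooth and nondecreasing, with $\alpha'(r)\to0$ as $|r|\to\infty$. Then the field
\[
\alpha(\eta_{k;w})\,\sZ^+_{k;w}+\big(1-\alpha(\eta_{k;w})\big)\,\sZ^-_{k;w}
\]
is admissible. If $w=t_0$, it has a potential with Hessian $s_k^{-1}\alpha'(z_k)\,{\bf e}_k{\bf e}_k^T$.
\end{proposition}
\begin{proof}
We omit the superscript $t_0$. Put $\theta=\eta_{k;w}$ and
\[
\varphi_+={\bf c}_{k;w}\cdot z+\sum_{j=1}^n[b_{jk;w}]_+f_{j;w},\quad
\varphi_-=\sum_{j=1}^n[-b_{jk;w}]_+f_{j;w},\quad
v=\sum_{j=1}^n[-b_{jk;w}]_+S{\bf g}_{j;w}.
\]
Theorem \ref{thm:sep} (ii) gives $\theta=\varphi_+-\varphi_-$. Theorem \ref{thm:sep} (iii) gives $\sum_j[b_{jk;w}]_+S{\bf g}_{j;w}=v+\Omega{\bf c}_{k;w}$. So by Proposition \ref{pro:quake},
\[
s_k\sZ^\pm_{k;w}=v+\Omega\nabla\varphi_\pm ,
\]
with the same $v$ for both signs. Let $A$ be a primitive of $\alpha$ and put $\psi=\varphi_-+A(\theta)$. Then
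\begin{align}
\nabla\psi&=\alpha(\theta)\nabla\varphi_++(1-\alpha(\theta))\nabla\varphi_-,\label{eqn:grad}\\
\Hess\psi&=\alpha(\theta)\Hess\varphi_++(1-\alpha(\theta))\Hess\varphi_-+\alpha'(\theta)\,\nabla\theta\,\nabla\theta^T.\label{eqn:hess}
\end{align}
By \eqref{eqn:grad}, our field is $s_k^{-1}(v+\Omega\nabla\psi)$. By Lemma \ref{lem:logF}, the functions $\varphi_\pm$ are convex with bounded gradient. Hence $\psi$ satisfies (a1).

Now fix $a\in\RR^n$. By Lemma \ref{lem:logF}, the gradients and Hessians of $\varphi_\pm$ at $\lambda a+r$ converge locally uniformly in $r$. Moreover, there is $\kappa\in\RR$ such that $\theta(\lambda a+r)-\lambda\kappa$ converges locally uniformly. If $\kappa=0$, then $\alpha(\theta)$ and $\alpha'(\theta)$ converge by continuity. If $\kappa\ne0$, they converge to $\alpha(\pm\infty)$ and to $0$. In both cases (a2) follows from \eqref{eqn:grad} and \eqref{eqn:hess}.

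Finally, for $w=t_0$ we have $\varphi_+=z_k$ and $\varphi_-=0$, which gives the last claim.
\end{proof}

\subsection{Radial fields and wall fields}
The {\em radial field} of a vertex $w$ is $\sR_w=\sum_i\eta_{i;w}\,\partial_{i;w}$. In particular, $\sR_{t_0}(z)=z$. We put
\[
h(r)=\ell(r)-r\ell'(r),\qquad \alpha_0(r)=\frac1{1+e^{-r/2}}.
\]
Notice that $h(r)\to0$ as $|r|\to\infty$.

\begin{lemma}\label{lem:radial}
If $w$ and $w'$ are joined by an edge labeled $k$, then
\[
\sR_{w'}-\sR_w=h(\eta_{k;w})\,\big(\sZ^+_{k;w}-\sZ^-_{k;w}\big).
\]
\end{lemma}
\begin{proof}
Apply $\sR_w$ to \eqref{eqn:X}. We get $\sR_w(\eta_{k;w'})=\eta_{k;w'}$ and, for $i\ne k$,
\[
\sR_w(\eta_{i;w'})=\eta_{i;w}+[b_{ki;w}]_+\eta_{k;w}-b_{ki;w}\,\eta_{k;w}\,\ell'(\eta_{k;w})=\eta_{i;w'}+b_{ki;w}\,h(\eta_{k;w}).
\]
By \eqref{eqn:X} we also have $\partial_{i;w'}=\partial_{i;w}$ for $i\ne k$. Hence $\sR_w-\sR_{w'}=h(\eta_{k;w})\sum_ib_{ki;w}\partial_{i;w}$. The last sum is $\sZ^-_{k;w}-\sZ^+_{k;w}$.
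\end{proof}

This difference need not be admissible. The following field compensates for it.

\begin{definition}[Wall field]
For $w\in\TT_n$ and $k\in[1,n]$, the {\em wall field} is
\[
\sW_{k;w}=4\alpha_0(\eta_{k;w})\,\sZ^+_{k;w}+4\big(1-\alpha_0(\eta_{k;w})\big)\,\sZ^-_{k;w}.
\]
\end{definition}

\begin{proposition}\label{pro:wall}
The following statements hold.
\begin{itemize}
\item[(i)] Every wall field is admissible. The field $\sum_{k=1}^n\sW_{k;t_0}$ has a potential whose Hessian is positive definite everywhere.
\item[(ii)] If $w$ and $w'$ are joined by an edge labeled $k$, then $\sR_{w'}-\sR_w+\sW_{k;w}$ is admissible.
\item[(iii)] If $\gamma$ is defined by the mutation loop $(t,\sigma)$, then $\gamma_*\sR_{t_0}=\sR_t$ and $\gamma_*\sW_{k;w}=\sW_{\sigma(k);\gamma w}$.
\end{itemize}
\end{proposition}
\begin{proof}
(i) This is Proposition \ref{pro:interp} for $\alpha=\alpha_0$, since $\alpha_0'>0$.

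(ii) By Lemma \ref{lem:radial}, this field is $4$ times the field of Proposition \ref{pro:interp} for $\alpha=\alpha_0+h/4$. We check the hypotheses on $\alpha$. We have
\[
\alpha_0'(r)=\frac1{8\cosh^2(r/4)},\qquad h'(r)=-\frac{r}{4\cosh^2(r/2)}.
\]
Both tend to $0$ as $|r|\to\infty$. Since $\cosh^2(r/4)\le\cosh(r/2)$ and $|r|/2\le\cosh(r/2)$, we obtain
\[
\frac{|h'(r)|}{\alpha_0'(r)}=\frac{2|r|\cosh^2(r/4)}{\cosh^2(r/2)}\le4 .
\]
So $\alpha$ is nondecreasing. Its limits at $-\infty$ and $+\infty$ are $0$ and $1$, so it takes values in $[0,1]$.

(iii) This follows from \eqref{eqn:natural} and the first expression in \eqref{eqn:Zpm}.
\end{proof}

\section{Fixed points of finite subgroups}\label{sec:fixed}

From now on, $G$ is a finite subgroup of $\Gamma$.

\subsection{An invariant vector field}
\begin{proposition}\label{pro:V}
There is a $G$-invariant vector field on $\cX$ of the form
\[
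\sV(z)=z+v+\Omega\nabla\psi(z),
\]
where $v\in\RR^n$, the function $\psi$ is admissible, and $\Hess\psi$ is positive definite everywhere.
\end{proposition}
\begin{proof}
For each $\gamma\in G$, choose a mutation loop $(t_\gamma,\sigma_\gamma)$ defining it. Let $P_\gamma$ be the set of steps of the path from $t_0$ to $t_\gamma$, where $(w,k,w')$ denotes the step from $w$ to $w'$ along the edge $k$. Put
\[
\sW=\sum_{k=1}^n\sW_{k;t_0}+\sum_{\gamma\in G}\ \sum_{(w,k,w')\in P_\gamma}\sW_{k;w},\qquad
\sV=\frac1{|G|}\sum_{\gamma\in G}\gamma_*(\sR_{t_0}+\sW).
\]
The field $\sV$ is $G$-invariant. By Proposition \ref{pro:wall} (iii) we have $\gamma_*\sR_{t_0}=\sR_{t_\gamma}$. Writing $\sR_{t_\gamma}-\sR_{t_0}$ as a telescoping sum, we get
\[
|G|\,(\sV-\sR_{t_0})=\sum_{k=1}^n\sW_{k;t_0}+\sum_{\gamma\in G}\ \sum_{(w,k,w')\in P_\gamma}\big(\sR_{w'}-\sR_w+\sW_{k;w}\big)+\sum_{\gamma\ne1}\gamma_*\sW .
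\]
Each $\gamma_*\sW$ is a sum of wall fields. So by Proposition \ref{pro:wall}, every term on the right is admissible, and the first sum has a potential with positive definite Hessian.
\end{proof}

\subsection{Uniqueness of the zero}
We do not assume strict convexity in the next lemma, because we will also apply it to limits of $\sV$ at infinity.

\begin{lemma}\label{lem:zero}
Let $\psi\colon\RR^n\to\RR$ be a convex $C^2$ function with bounded gradient, let $v\in\RR^n$, and put $\sV(z)=z+v+\Omega\nabla\psi(z)$. The following statements hold.
\begin{itemize}
\item[(i)] $\sV$ has a zero $z_0$.
\item[(ii)] The function $D(z)=\psi(z)-\psi(z_0)-\nabla\psi(z_0)\cdot(z-z_0)$ satisfies $\sV\cdot\nabla D\ge D\ge0$.
\item[(iii)] The only trajectory of $\sV$ that is bounded in forward time is the constant one at $z_0$. In particular, $z_0$ is the only zero.
\item[(iv)] Every eigenvalue of $d\sV(z_0)=I_n+\Omega\Hess\psi(z_0)$ has real part $1$.
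\end{itemize}
\end{lemma}
\begin{proof}
(i) The continuous map $z\mapsto-v-\Omega\nabla\psi(z)$ has bounded image. So it has a fixed point by Brouwer's theorem.

(ii) The function $D$ is convex and has minimum $0$ at $z_0$. Since $\sV(z_0)=0$, we can write
\begin{equation}\label{eqn:VD}
\sV(z)=z-z_0+\Omega\nabla D(z).
\end{equation}
As $\Omega$ is skew-symmetric, $\sV\cdot\nabla D=(z-z_0)\cdot\nabla D(z)$. By convexity, this is at least $D(z)-D(z_0)=D(z)$.

(iii) Let $z(\tau)$ be bounded in forward time. By (ii), $D(z(\tau'))\ge e^{\tau'-\tau}D(z(\tau))$ for $\tau'\ge\tau$. Hence $D$ vanishes along the trajectory, and so does $\nabla D$, because $0$ is the minimum of $D$. Now \eqref{eqn:VD} reads $\dot z=z-z_0$, and boundedness gives $z(\tau)=z_0$.

(iv) The matrix $H=\Hess\psi(z_0)$ is positive semidefinite. So $\Omega H$ has the same eigenvalues as the real skew-symmetric matrix $H^{1/2}\Omega H^{1/2}$.
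\end{proof}

\begin{theorem}\label{thm:fixed}
Every finite subgroup $G\subseteq\Gamma$ has a fixed point in $\cX$.
\end{theorem}
\begin{proof}
The group $G$ permutes the zeros of the field $\sV$ of Proposition \ref{pro:V}. By Lemma \ref{lem:zero}, there is exactly one zero.
\end{proof}

\section{Linearization of finite subgroups}\label{sec:linear}

We keep $\sV$ and $\psi$ from Proposition \ref{pro:V}, and $z_0$ and $D$ from Lemma \ref{lem:zero}. Let $T=\RR^n$ be the tangent space at $z_0$, on which $\gamma\in G$ acts by $d\gamma(z_0)$. We equip $T$ with the constant Poisson structure $\Omega$, which is preserved by $G$.

\subsection{Normalizing the field at its zero}
\begin{proposition}\label{pro:Y}
There is a complete $G$-invariant vector field $\sY$ on $\cX$ with the following properties.
\begin{itemize}
\item[(i)] $\sY-\sV$ is a Hamiltonian field with compact support.
\item[(ii)] $\sY(z_0)=0$ and $d\sY(z_0)=I_n$.
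\item[(iii)] Every trajectory of $\sY$ tends to $z_0$ in backward time.
\end{itemize}
\end{proposition}
\begin{proof}
Put $\overline D=\frac1{|G|}\sum_\gamma D\circ\gamma$. The function $D$ is strictly convex with minimum $0$ at $z_0$, hence proper. So $\overline D$ is a $G$-invariant, nonnegative, proper function which vanishes only at $z_0$. Since $\sV$ is invariant, Lemma \ref{lem:zero} (ii) gives $\sV\cdot\nabla\overline D\ge\overline D$.

Choose a smooth function $\rho\colon\RR\to\RR$ such that $\rho'$ has compact support and equals $1$ near $0$. Define
\[
\sY=\sV-\Omega\nabla(\rho\circ\overline D)=\sV-\rho'(\overline D)\,\Omega\nabla\overline D .
\]
This field is invariant because $G$ preserves the Poisson structure. It satisfies (i), and it is complete because $\sY(z)-z$ is bounded. By skew-symmetry,
\[
\sY\cdot\nabla\overline D=\sV\cdot\nabla\overline D\ge\overline D.
\]
So $\overline D$ tends to $0$ along every backward trajectory, which proves (iii).

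It remains to prove (ii). Clearly $\sY(z_0)=0$. Let $H=\Hess\psi(z_0)$, and let $A=d\gamma(z_0)$ for some $\gamma\in G$. Then $A\Omega A^T=\Omega$, and $A$ commutes with $d\sV(z_0)=I_n+\Omega H$. Since $\nabla D(z_0)=0$, the Hessian of $D\circ\gamma$ at $z_0$ is $A^THA$, and
\[
\Omega A^THA=A^{-1}\Omega HA=\Omega H .
\]
Therefore $\Omega\Hess\overline D(z_0)=\Omega H$ and $d\sY(z_0)=I_n$.
\end{proof}

We denote by $\Phi_\tau$ the flow of $\sY$. The proof of the next proposition is the standard linearization of such a field (compare \cite{Ste,BLM}).

\begin{proposition}\label{pro:Psi}
There is a $G$-equivariant Poisson diffeomorphism $\Psi\colon T\to\cX$ such that $\Psi(0)=z_0$, $d\Psi(0)=I_n$, and
\begin{equation}\label{eqn:Psi}
\Psi(e^\tau u)=\Phi_\tau(\Psi(u))\qquad(\tau\in\RR,\ u\in T).
\end{equation}
\end{proposition}
\begin{proof}
Write $\sY(z_0+q)=q+N(q)$, where $N$ vanishes to second order at $0$. A curve $c(\lambda)=z_0+\lambda q(\lambda)$ solves $\lambda c'=\sY(c)$ if and only if $q'=\lambda^{-2}N(\lambda q)$. By Taylor's formula, the right side is smooth in $(\lambda,q)$, including at $\lambda=0$. So for each $u\in T$, the equation $\lambda c'=\sY(c)$ has a unique smooth solution $c_u$ near $\lambda=0$ with $c_u(0)=z_0$ and $c_u'(0)=u$, and it depends smoothly on $u$. Since $\tau\mapsto c_u(e^\tau)$ is a trajectory of $\sY$, the solution extends to all $\lambda\ge0$.

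Put $\Psi(u)=c_u(1)$. Uniqueness gives $\Psi(\lambda u)=c_u(\lambda)$, which implies \eqref{eqn:Psi} and $d\Psi(0)=I_n$. It also gives $\gamma\circ c_u=c_{d\gamma(z_0)u}$, so $\Psi$ is equivariant.

The map $\Psi$ is a diffeomorphism from a neighborhood of $0$ onto a neighborhood of $z_0$. By \eqref{eqn:Psi}, it is an injective local diffeomorphism on all of $T$. By Proposition \ref{pro:Y} (iii), it is surjective.

Finally, $\sY$ is the sum of $\sR_{t_0}$ and a Poisson vector field. Hence $(\Phi_\tau)_*\Omega=e^{2\tau}\Omega$. Let $\Omega'(u)$ be the matrix of the Poisson structure pulled back by $\Psi$. Then \eqref{eqn:Psi} gives $\Omega'(e^\tau u)=\Omega'(u)$. Letting $\tau\to-\infty$, we get $\Omega'(u)=\Omega'(0)=\Omega$.
\end{proof}

\subsection{Passing to the tropical space}
Put $\sZ(z)=\sY(z)-z$, a bounded map. We define $\Theta\colon\cX\to\cX^\trop$ by
\[
\Theta(z)=\lim_{\tau\to+\infty}e^{-\tau}\Phi_\tau(z)=z+\int_0^\infty e^{-\tau}\,\sZ(\Phi_\tau(z))\,d\tau .
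\]
This map is continuous and close to the identity, and $\Theta\circ\Phi_\tau=e^\tau\Theta$.

\begin{proposition}\label{pro:Theta}
The map $\Theta$ is a $G$-equivariant homeomorphism.
\end{proposition}
\begin{proof}
Let $\gamma^\trop$ be the tropical action of $\gamma\in G$. It is continuous, homogeneous and close to $\gamma$. So
\[
\Theta(\gamma z)=\lim_{\tau\to+\infty}e^{-\tau}\gamma(\Phi_\tau z)=\lim_{\tau\to+\infty}\gamma^\trop(e^{-\tau}\Phi_\tau z)=\gamma^\trop(\Theta(z)).
\]
A continuous map of $\RR^n$ close to the identity is proper, and it is surjective by Brouwer's theorem. It remains to show that $\Theta$ is injective.

Suppose that $\Theta(z)=\Theta(\tilde z)=a$. The curves
\[
r(\tau)=\Phi_\tau(z)-e^\tau a,\qquad \tilde r(\tau)=\Phi_\tau(\tilde z)-e^\tau a
\]
are bounded, because $e^\tau a=\Theta(\Phi_\tau z)=\Theta(\Phi_\tau\tilde z)$. If $a=0$, then both trajectories are bounded, and \eqref{eqn:Psi} gives $z=\tilde z=z_0$.

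Now let $a\ne0$. Both curves solve
\begin{equation}\label{eqn:moving}
\dot r=r+\sZ(e^\tau a+r).
\end{equation}
By Proposition \ref{pro:Y} (i) and condition (a2), as $\tau\to+\infty$ the right side converges in $C^1$ on compact sets to
\[
\sV_a(r)=r+v+\Omega\nabla\psi_a(r),\qquad\text{where}\quad\nabla\psi_a(r)=\lim_{\lambda\to+\infty}\nabla\psi(\lambda a+r).
\]
The last limit is a bounded $C^1$ map whose derivative is symmetric and positive semidefinite. So it is indeed the gradient of a convex $C^2$ function $\psi_a$, and Lemma \ref{lem:zero} applies to $\sV_a$. Let $r_0$ be its zero.

We claim that $r(\tau)\to r_0$. Let $\tau_j\to+\infty$. The curves $r(\tau_j+\,\cdot\,)$ and their derivatives are uniformly bounded. By the Arzel\`a--Ascoli theorem and \eqref{eqn:moving}, a subsequence converges locally uniformly to a bounded trajectory of $\sV_a$. By Lemma \ref{lem:zero} (iii), this trajectory is constant at $r_0$. This proves the claim, and likewise $\tilde r(\tau)\to r_0$.

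The difference $\delta=r-\tilde r$ therefore tends to $0$. It satisfies $\dot\delta=M(\tau)\delta$, where
\[
M(\tau)=I_n+\int_0^1 d\sZ\big(e^\tau a+\tilde r(\tau)+\mu\,\delta(\tau)\big)\,d\mu\ \longrightarrow\ M\coloneqq d\sV_a(r_0).
\]
By Lemma \ref{lem:zero} (iv), all eigenvalues of $M$ have real part $1$. So there is an inner product with $\langle Mq,q\rangle\ge\frac12\langle q,q\rangle$ for all $q$. Then $\langle\delta(\tau),\delta(\tau)\rangle$ is nondecreasing for large $\tau$. As it tends to $0$, it vanishes for large $\tau$. Thus $\Phi_\tau(z)=\Phi_\tau(\tilde z)$, and $z=\tilde z$.
\end{proof}

\begin{theorem}\label{thm:X}
Theorem \ref{intro:linear} holds for $\cZ=\cX$, with $\Psi$ as in Proposition \ref{pro:Psi} and $\Psi^\trop=\Theta\circ\Psi$.
\end{theorem}
\begin{proof}
By Propositions \ref{pro:Psi} and \ref{pro:Theta}, $\Psi^\trop$ is an equivariant homeomorphism. It is homogeneous because $\Theta\Psi(e^\tau u)=\Theta\Phi_\tau\Psi(u)=e^\tau\Theta\Psi(u)$. It is close to $\Psi$ in the chart $t_0$, since $\Theta$ is close to the identity. By Lemma \ref{lem:close} (i), the same holds in every chart.
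\end{proof}

\begin{example}
We continue Example \ref{ex:A2}. Mutation at $1$, followed by the transposition of the labels, defines the element
\[
\gamma(y_1,y_2)=\Big(\frac{y_1y_2}{1+y_1},\ \frac1{y_1}\Big)
\]
of order $5$. Its positive fixed point has $y_2=1+y_1=(1+\sqrt5)/2$. In logarithmic coordinates, its derivative there is $\left[\begin{smallmatrix}1/y_2&1\\-1&0\end{smallmatrix}\right]$, which has trace $2\cos(2\pi/5)$. By Theorem \ref{thm:X}, $\gamma$ is conjugate to a rotation by $\pm2\pi/5$ through an area-preserving diffeomorphism of the whole plane.
\end{example}

\subsection{The space $\cA$}
The point $z_0$ need not lie in the image of $p\colon\cA\to\cX$, so a further argument is needed. Put
\[
K_t=\ker\widetilde B_t^T\subseteq\RR^m,\qquad L_t=\operatorname{im}\widetilde B_t^T\subseteq\RR^n,\qquad K=K_{t_0},\qquad L=L_{t_0}.
\]
In the chart $t$, the images of both the real and the tropical map $p$ are $L_t$. Since $\Omega=-B_{t_0}^TS$, we have $\operatorname{im}\Omega\subseteq L$. Let $\pi\colon\RR^n\to\RR^n/L$ be the projection. We identify $\cA$ and $\cA^\trop$ with $\RR^m$ by $\xi_{t_0}$.

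\begin{lemma}\label{lem:affine}
There are linear actions of $\Gamma$ on $\RR^n/L$ and on $K$ such that
\[
\pi(\gamma z)=\gamma\,\pi(z),\qquad \gamma(\xi+\kappa)=\gamma(\xi)+\gamma\kappa\qquad(z\in\RR^n,\ \xi\in\RR^m,\ \kappa\in K),
\]
for both the real and the tropical actions.
\end{lemma}
\begin{proof}
It suffices to prove the corresponding statements for the transition maps along one edge $k$, from $t$ to $t'$.

The map \eqref{eqn:X} has the form $\eta\mapsto J\eta+\ell(\eta_k)\,\widetilde B_{t'}^T{\bf e}_k$ with $J$ linear. The second term lies in $L_{t'}$, and the map sends $L_t$ to $L_{t'}$. So $JL_t\subseteq L_{t'}$. Therefore the real and the tropical transition maps induce the same linear map $\RR^n/L_t\to\RR^n/L_{t'}$.

The map \eqref{eqn:A} has the form $\xi\mapsto J'\xi+\ell\big((\widetilde B_t^T\xi)_k\big)\,{\bf e}_k$ with $J'$ linear. Adding $\kappa\in K_t$ to $\xi$ adds $J'\kappa$ to the image, in both the real and the tropical case. Since $p$ does not depend on the chart, $J'\kappa\in K_{t'}$.
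\end{proof}

\begin{theorem}\label{thm:A}
Theorem \ref{intro:linear} holds for $\cZ=\cA$, with the representation $L\oplus K$. In particular, $G$ has a fixed point in $\cA$.
\end{theorem}
\begin{proof}
We first linearize the image of $p$. The vector $c_0=\pi(z_0)$ is fixed by $G$. The field $\sY(z)-z-v$ takes values in $\operatorname{im}\Omega\subseteq L$, and $\sY(z_0)=0$. Hence $\pi(\sY(z))=\pi(z)-c_0$. By \eqref{eqn:Psi}, the smooth map $\pi\circ\Psi-c_0$ is homogeneous, so it equals its derivative at $0$. Thus
\[
\pi(\Psi(u))=c_0+\pi(u),\qquad \pi(\Psi^\trop(u))=\pi(u).
\]
The second formula follows from the first, since two close homogeneous maps are equal. We conclude that $\Psi(L)=z_0+L$ and $\Psi^\trop(L)=L$. Since $z_0+L=\pi^{-1}(c_0)$ is $G$-invariant, $L$ is a subrepresentation of $T$.

Let $\mathsf U$ be the average over $G$ of the push-forwards of the constant vector field $-z_0$. It is $G$-invariant, and it is bounded because the elements of $G$ are Lipschitz. By Lemma \ref{lem:affine}, $\pi\circ\mathsf U=-c_0$. So the time-one flow $\Upsilon$ of $\mathsf U$ is an equivariant diffeomorphism of $\cX$, close to the identity, which maps $z_0+L$ onto $L$. We obtain an equivariant diffeomorphism and an equivariant homogeneous homeomorphism
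\[
\Upsilon\circ\Psi\colon L\to p(\cA),\qquad \Psi^\trop\colon L\to p(\cA^\trop),
\]
and these two maps are close.

Next we lift to $\cA$. Choose a linear right inverse $\iota\colon L\to\RR^m$ of $\widetilde B_{t_0}^T$, and define
\[
\Sigma\colon p(\cA)\to\cA,\qquad \Sigma(z)=\frac1{|G|}\sum_{\gamma\in G}\gamma\big(\iota(\gamma^{-1}z)\big).
\]
All terms lie in the affine space $p^{-1}(z)$. By Lemma \ref{lem:affine}, $G$ maps the fibers of $p$ to each other by affine maps. So $\Sigma$ is a smooth equivariant section of $p$. The same formula with the tropical actions defines a homogeneous equivariant section $\Sigma^\trop$. By Lemma \ref{lem:close} (i), the two sections are Lipschitz and close. Hence the maps
\[
(u,\kappa)\mapsto\Sigma(\Upsilon\Psi(u))+\kappa,\qquad (u,\kappa)\mapsto\Sigma^\trop(\Psi^\trop(u))+\kappa
\]
from $L\oplus K$ to $\cA$ and to $\cA^\trop$ have all the required properties.
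\end{proof}

\begin{remark}
Finiteness cannot be dropped, even for cyclic groups. For the Kronecker quiver, the shift of the recurrence $x_{j-1}x_{j+1}=x_j^2+1$ has no fixed point in $\cA$.
\end{remark}

\section{Fixed loci, $Y$-systems and cluster automorphisms}\label{sec:app}

\subsection{Fixed loci}
\begin{corollary}\label{cor:ball}
Let $G\subseteq\Gamma$ be finite, let $\cZ$ be $\cX$ or $\cA$, and let $d$ be the dimension of the set $(\cZ^\trop)^G$. The following statements hold.
\begin{itemize}
\item[(i)] $\overline\cZ$ is equivariantly homeomorphic to the closed unit ball of an orthogonal representation of $G$.
\item[(ii)] $\cZ^G$ is diffeomorphic to $\RR^d$, the set $(\cZ^\trop)^G$ is homeomorphic to $\RR^d$, and $\overline\cZ{}^{\,G}$ is a closed $d$-ball.
\item[(iii)] $G$ has exactly one fixed point in $\cZ$ if and only if it fixes no nonzero integral point of $\cZ^\trop$.
\end{itemize}
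\end{corollary}
\begin{proof}
Take $T$, $\Psi$ and $\Psi^\trop$ as in Theorem \ref{intro:linear}, and choose an invariant inner product on $T$. By Lemma \ref{lem:close} (ii), $\Psi$ extends to an equivariant homeomorphism from the radial compactification of $T$ onto $\overline\cZ$. This proves (i). The maps $\Psi$ and $\Psi^\trop$ identify the vector space $T^G$ with the two fixed loci, which proves (ii).

For (iii), notice that $(\cZ^\trop)^G$ is a finite union of rational polyhedral cones. So it contains a nonzero integral point exactly when $d>0$.
\end{proof}

\subsection{Constant solutions of periodic $Y$-systems}
The orbits in $\cX$ of a mutation loop $\gamma$ are the positive solutions of a $Y$-system. The fixed points are its positive constant solutions.

\begin{corollary}\label{cor:Y}
Let $\gamma\in\Gamma$ have finite order. The following statements hold.
\begin{itemize}
\item[(i)] The positive constant solutions of its $Y$-system form a nonempty manifold diffeomorphic to a Euclidean space.
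\item[(ii)] The eigenvalues of the derivative of $\gamma$ at such a solution do not depend on the solution.
\item[(iii)] For $j\ge1$, the number of these eigenvalues $\zeta$ with $\zeta^j=1$, counted with multiplicity, is the dimension of the fixed locus of $\gamma^j$ in $\cX^\trop$.
\end{itemize}
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:X} to the group generated by $\gamma$. The diffeomorphism $\Psi$ conjugates $\gamma$ to a linear map of finite order, which gives (i) and (ii). The homeomorphism $\Psi^\trop$ conjugates the tropical action to the same linear map, which gives (iii).
\end{proof}

\subsection{Cluster automorphisms}
Suppose that $m=n$ and that $B_{t_0}$ is connected. Following \cite{ASS}, a {\em cluster automorphism} is an automorphism of the cluster algebra which sends the initial cluster to a relabeled cluster with exchange matrix $B_{t_0}$ or $-B_{t_0}$. It is {\em direct} in the first case. Cluster automorphisms act on $\cA$ by diffeomorphisms, because the exchange relations are unchanged when the exchange matrix changes sign.

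\begin{corollary}\label{cor:aut}
Let $G$ be a finite group of cluster automorphisms. Then there is a $G$-invariant ring homomorphism from the cluster algebra to $\RR$ which is positive on all cluster variables.
\end{corollary}
\begin{proof}
We must show that $G$ fixes a point of $\cA$. The direct automorphisms form a subgroup $G_0$ of index at most $2$, and they are defined by mutation loops. By the synchronicity theorem \cite{Nak}, a mutation loop that acts trivially on $\cA$ also acts trivially on $\cX$. So $G_0$ acts through a finite subgroup of $\Gamma$, and $\cA^{G_0}\cong\RR^d$ by Corollary \ref{cor:ball}. The group $G/G_0$ acts on this space. Every continuous involution of $\RR^d$ has a fixed point by Smith's theorem \cite[Chapter III]{Bre}, and the result follows.
\end{proof}

\end{document}
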